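\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qu}[thm]{Question}

\newcommand{\tq}{\ge_T}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\kc}{\mathbf{kc}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\omom}{\omega^\omega}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sR}{\mathsf{R}}
\DeclareMathOperator{\Min}{Min}

\title{The Global Shape of Compact Families:\\ Universality and Third-Order Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Three relations describe the compact subsets of a separable metrizable space $M$: the directed set $\K(M)$, the covering relation $\kc(M)$, and the $k$-structure $\kk(M)$. As $M$ varies, each yields a partial order of Tukey types.

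The suborders of all three are determined in ZFC. A partial order embeds if and only if it has at most $2^\cc$ elements, each with at most $\cc$ predecessors. The first-order theories of the Tukey order on $k$-structures and on covering relations are shown, also in ZFC, to be recursively isomorphic to true third-order arithmetic. Further, $\kk(M)$ is Tukey above $\omom$ exactly when $M$ is not Menger, which solves a problem of Feng and Gartside.
\end{abstract}

\section{Introduction}

Van Douwen \cite{vD} asked how many compact sets are needed to absorb all compact subsets of a separable metrizable space $M$, to cover $M$, or to generate its topology. These three cardinals are the cofinalities of three relations, $\K(M)$, $\kc(M)$ and $\kk(M)$, and inequalities between them typically come from Tukey morphisms. Write $\K(\M)$, $\kc(\M)$ and $\kk(\M)$ for the resulting partial orders of Tukey types. This paper concerns their global structure. We find exactly which partial orders they contain, and for the last two we find the exact complexity of the first-order theory. All results are theorems of ZFC.

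We first recall what is known. The study of $\K(\M)$ began with Fremlin \cite{Fr}, who found its first few elements. Gartside and Mamatelashvili \cite{GM1} showed that it has $2^\cc$ elements, each with at most $\cc$ predecessors. They also embedded particular orders in it: an antichain of size $2^\cc$, the ordinal $\cc^+$, the power set of $\omega$, and $[0,1]^\omega$. Feng and Gartside described the initial part of $\kc(\M)$ in \cite{FGc}. In \cite{FG} they introduced $\kk(\M)$, determined its initial part, and transferred embeddings from \cite{GM1} to it. The cofinality of $\kk(M)$ has since been studied by Gartside and Gilton \cite{GG}.

Two regions of $\kk(\M)$ are left uncharted in \cite{FG}. The first consists of the types of non-$\sigma$-compact spaces which are incomparable with $\omom$, and it was left open whether ZFC proves that there are any. Theorem~\ref{th:menger} identifies them as the types of the Menger spaces which are not $\sigma$-compact, so they do exist. The second region is the whole cofinal structure, and this is our main subject.

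In Section~\ref{s:sub} we show that the two cardinality bounds above are the only restrictions on a suborder (Theorem~\ref{th:univ}).
\begin{quote}
\emph{A partial order embeds in $\K(\M)$, in $\kc(\M)$, or in $\kk(\M)$ if and only if it has at most $2^\cc$ elements, each with at most $\cc$ predecessors.}
\end{quote}
This is the analogue, with $\cc$ in place of $\aleph_0$, of Sacks' embedding conjecture for the Turing degrees \cite{Sa}. The difficulty is that $2^\cc$ potential morphisms must be defeated, while a recursion on the reals has only $\cc$ steps. We get around this by using recursion only to color the Cantor set, once and for all. The points of the Cantor set are then treated as letters, the elements of the partial order as the states of an automaton, and each element is assigned the space of words accepted from it.

In Section~\ref{s:theory} we turn from embeddings to arbitrary first-order statements about the Tukey order (Theorem~\ref{th:theory}).
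\begin{quote}
\emph{The first-order theories of $(\kk(\M),\le_T)$ and $(\kc(\M),\le_T)$ are recursively isomorphic to true third-order arithmetic.}
\end{quote}
So these theories are undecidable, and are as complicated as the definitions of the orders allow. Every sentence about integers, reals and sets of reals, for instance the Continuum Hypothesis, is equivalent to a sentence mentioning nothing but the Tukey order on $k$-structures. This gives an exact form to the view, expressed in \cite{FG}, that $\kk(\M)$ is too complex to describe in detail.

Several ideas are borrowed. The representation of Tukey morphisms by closed sets comes from \cite{GM1}, and our colorings are built by the classical methods of Bernstein, Luzin and Sierpi\'nski. (For related work on the different order given by topological embedding, see \cite{MMW}.) The model for Theorem~\ref{th:theory} is Simpson's theorem \cite{Si} that the theory of the Turing degrees is equivalent to second-order arithmetic; third-order arithmetic plays the same role for the Medvedev and Muchnik degrees \cite{LNS,Sh}. Our formula defining antichains, and the passage from antichains to relations, are adapted from Slaman and Woodin \cite{SW}. Comparing coded models of arithmetic is also a familiar strategy in degree theory, see \cite{NSS}.

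\section{Preliminaries}

All spaces are separable and metrizable. The Cantor set is $\C$ and the Hilbert cube is $I^\omega$. A space is \emph{totally imperfect} if it contains no Cantor set, or equivalently, if its compact subsets are countable. A Cantor set splits into $\cc$ Cantor sets, so it has $\cc$ points outside any totally imperfect set. When $\K(X)$, the family of compact subsets of $X$, is regarded as a space, it has the Vietoris topology.

\subsection{Relations and Morphisms}

A \emph{relation} is a triple $\mathbf A=(A_-,A_+,A)$ with $A\subseteq A_-\times A_+$. A subset of $A_-$ is \emph{bounded} if all its members are $A$-related to a single element of $A_+$. We write $\mathbf A\tq\mathbf B$ if there are $\psi:B_-\to A_-$ and $\phi:A_+\to B_+$ such that $\psi(b)\,A\,a$ implies $b\,B\,\phi(a)$. The pair $(\psi,\phi)$ is a \emph{morphism}, and $\psi$ is a \emph{witness}. A map $\psi$ is a witness exactly when preimages of bounded sets are bounded. Two relations have the same \emph{type} if each is $\tq$ the other. Products of relations are taken coordinatewise.

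Let $CS(M)$ be the family of infinite convergent sequences in $M$, viewed as sets, with their limits removed. The relations we need are
\begin{align*}
\K(M)&=(\K(M),\K(M),\subseteq), & \kc(M)&=(M,\K(M),\in),\\
\kk(M)&=(CS(M),\K(M),ii), & \J&=(\cc,[\cc]^{\le\omega},\in),
\end{align*}
where $S\,ii\,K$ means that $S\cap K$ is infinite. This form of $\kk(M)$ is equivalent to the original one by \cite[Lemma 3.2]{FG}.

Clearly $\K(M)\tq\kc(M)$. Passing to a closed subspace does not raise the type of $\K(M)$, $\kc(M)$ or $\kk(M)$. In $\kc(\M)$ and $\kk(\M)$, the type of $M\oplus N$ is the least upper bound of the types of $M$ and $N$.

\subsection{Closed Relations}

Write $N\preceq M$ for $\kc(M)\tq\kc(N)$. For $R\subseteq Y\times X$ and $M\subseteq X$, put
\[R(y)=\{x:(y,x)\in R\},\qquad R^-[M]=\{y:R(y)\cap M\ne\emptyset\}.\]
The next lemma is a version of the representation in \cite{GM1}; see also \cite[Theorem 3.1]{FGc}.

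\begin{lem}\label{l:closed}
Let $M\subseteq X$ and $N\subseteq Y$, where $X$ and $Y$ are compact.

(1) If $\psi$ witnesses $\K(M)\tq\kc(N)$, and $\Gamma$ is the closure of its graph in $Y\times\K(X)$, then $N=\{y:(y,K)\in\Gamma$ for some $K\subseteq M\}$.

(2) $N\preceq M$ if and only if $N=R^-[M]$ for some closed $R\subseteq Y\times X$.
\end{lem}
\begin{proof}
For (1), let $(\psi,\phi)$ be a morphism, and suppose $(y_n,\psi(y_n))\to(y,K)$ with $K\subseteq M$. Then $L=K\cup\bigcup_n\psi(y_n)$ is a compact subset of $M$. The compact set $\phi(L)\subseteq N$ contains every $y_n$, and hence $y$. The other inclusion is clear.

For (2), if $\psi$ witnesses $N\preceq M$, the same argument shows that the closure of its graph is a suitable $R$. Conversely, given $R$, choose $\psi(y)\in R(y)\cap M$ and set $\phi(K)=R^-[K]$.
\end{proof}

We use the following facts without comment. Closed subspaces and continuous images of $M$ are $\preceq M$. If $N\preceq\bigoplus_nM_n$ then $N=\bigcup_nN_n$ with $N_n\preceq M_n$ (take $N_n=R^-[M_n]$). A compact space has at most $\cc$ subsets which are $\preceq M$.

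\subsection{Colorings and Cantor Sets}

A \emph{demand} on a set is a family of $\cc$ partial colorings of it, whose domains are countable and pairwise disjoint. A coloring \emph{meets} the demand if it extends one of them.

\begin{lem}\label{l:demand}
Any family of at most $\cc$ demands is met by a single coloring.
\end{lem}
\begin{proof}
Treat the demands in a recursion of length $\cc$. At each stage fewer than $\cc$ points have been colored, so some member of the current demand has an entirely uncolored domain. Adopt it. At the end, color the remaining points arbitrarily.
\end{proof}

Many of our demands come from Mycielski's theorem \cite[19.1]{Ke}: if $X$ is a non-empty Polish space without isolated points and $F\subseteq X^2$ is meager, then every dense $G_\delta$ subset of $X$ contains a Cantor set no two distinct points of which form a pair in $F$.

\begin{lem}\label{l:spread}
Let $X$ be Polish, let $f_n:X\to Y$ be countably many continuous maps, and let $S\subseteq X$ be uncountable. There is a countable $E\subseteq\bigcup_nf_n(S)$ with the following property. Every $G_\delta$ subset of $X$ containing all but countably many points of $S$ contains a Cantor set $C$ such that the sets $\{f_n(x)\}_n\setminus E$, for $x\in C$, are pairwise disjoint.
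\end{lem}
\begin{proof}
Discard countably many points of $S$ so that its non-empty relatively open subsets are uncountable, and replace $X$ by the closure of $S$. Now $X$ has no isolated points, and the $G_\delta$ sets in question are dense. Let $E$ be the set of values which some $f_n$ takes constantly on a non-empty open set. It is countable and contained in $\bigcup_nf_n(S)$.

If $(x,x')$ is interior to the closed set $\{(x,x'):f_m(x)=f_n(x')\}$, then $f_m$ is constant near $x$, so $f_m(x)\in E$. Hence the pairs with $f_m(x)=f_n(x')\notin E$, for some $m$ and $n$, form a meager set. Apply Mycielski's theorem.
\end{proof}

A \emph{spread} consists of a Cantor set $C$, countably many continuous maps $f_0,f_1,\ldots:C\to\C$ and a countable $E\subseteq\C$, such that the sets $T_x=\{f_n(x)\}_n\setminus E$ are pairwise disjoint and $f_0(x)\in T_x$ for all $x\in C$. Note that $f_0$ is then one-to-one. Identifying $C$ with $\C$, there are $\cc$ spreads.

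\section{The Suborders}\label{s:sub}

\subsection{General Results}

We begin by showing that a morphism of $k$-structures induces one of covering relations.

\begin{lem}\label{l:kkc}
Let $M$ and $N$ be spaces.

(1) A countable subset of $CS(M)$ whose limits lie in a compact subset of $M$ is bounded in $\kk(M)$.

(2) $\kc(M)\times\J\tq\kk(M)$.

(3) If $\kk(M)\tq\kc(N)$ then $N\preceq M$.

(4) Suppose $M$ is not compact, or $N$ is not $\sigma$-compact. If $\kk(M)\tq\kk(N)$ then $N\preceq M$.
\end{lem}
\begin{proof}
For (1), add to the compact set a tail of the $n$th sequence lying within $2^{-n}$ of its limit, for each $n$. The result is compact. For (2), take an injection $\iota:CS(M)\to\cc$. By (1), $S\mapsto(\lim S,\iota(S))$ is a witness.

For (3), let $\psi$ be a witness and put $f(y)=\lim\psi(y)$. Take a compact $K\subseteq M$ and a countable dense subset $Q$ of $f^{-1}(K)$. By (1), $\psi(Q)$ is bounded. So $Q$ lies in a compact subset of $N$, which then contains $f^{-1}(K)$. Thus $f$ witnesses $N\preceq M$.

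For (4), if $N$ is not $\sigma$-compact then its set of non-isolated points is not compact. For such spaces $\kk(N)\tq\kc(N)$ by \cite[Lemma 3.5]{FG}, and (3) applies. Otherwise $N=\bigcup_nK_n$ with each $K_n$ compact, and $M$ has a closed discrete set of distinct points $x_n$. Send $y$ to $x_n$, where $n$ is least with $y\in K_n$.
\end{proof}

This already settles the problem from \cite{FG}. There $(\omom,\le_\infty)\times\omega$ is shown to be the largest type of the $k$-structure of a $\sigma$-compact space. (Here $f\le_\infty g$ means $f(n)\le g(n)$ infinitely often.) Recall that a space is \emph{Menger} if from each member of a sequence of open covers one can choose finitely many sets, so that the chosen sets together cover.

\begin{thm}\label{th:menger}
We have $\kk(M)\tq\omom$ if and only if $M$ is not Menger. Hence $\kk(M)$ is strictly above $(\omom,\le_\infty)\times\omega$ and incomparable with $\omom$ if and only if $M$ is Menger and not $\sigma$-compact. Such $M$ exist in ZFC.
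\end{thm}
\begin{proof}
The directed set $\omom$ has the same type as $\kc(\omom)$, and $\omom\preceq M$ if and only if $M$ is not Menger \cite[Theorem 3.4]{FGc}. So Lemma~\ref{l:kkc}(3) gives the forward direction of the first claim. The converse is \cite[Proposition 3.10]{FG}.

By \cite[Theorems 3.7--3.9]{FG}, $\kk(M)$ is strictly above $(\omom,\le_\infty)\times\omega$ exactly when $M$ is not $\sigma$-compact, and is below $\omom$ exactly when $M$ is analytic. Analytic Menger spaces are $\sigma$-compact, by Hurewicz's theorem, and the second claim follows. The last is due to Fremlin and Miller \cite{FM}.
\end{proof}

\subsection{A Special Alphabet}

Call the points of $\C$ \emph{letters}. For $A\subseteq\C$ let $A^+=\bigoplus_{n\ge1}A^n$ be the space of non-empty \emph{words} over $A$, and let $A^*$ be $A^+$ together with the empty word. Letters are identified with words of length one. Splitting off the first letter, we regard $\C^+=\C\times\C^*$ as a subspace of the Cantor set
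\[\Omega=\C\times(\C^*\cup\{\infty\}),\]
where the second factor is the one-point compactification. For compact $K\subseteq\C^+$, let $\ell(K)$ be the compact set of letters which occur in words of $K$.

\begin{lem}\label{l:alphabet}
There is a coloring $\chi:\C\to\cc$ with the following property, where $A=\{t:\chi(t)\ne0\}$ and $V=\{t:\chi(t)=1\}$.

For every family $(K_v)_{v\in V}$ of compact subsets of $A^+$ there is a countable $E\subseteq A$ such that, for every color $i$, the closure of $\{(v,K_v):v\in V\}$ in $\C\times\K(\C^+)$ has a point $(z,K)$ with
\[\text{(a) }\chi(z)=i,\qquad\text{(b) }\ell(K)\subseteq V\cup E\cup\{z\},\qquad\text{(c) }K\cap(E\setminus\{z\})^+\subseteq\bigcup_{v\in V}K_v.\]
\end{lem}
\begin{proof}
The construction depends on the size of the continuum.

\medskip
\noindent\textbf{Case $\cc>\aleph_1$:} For every spread and every color $i$, demand that for some $x$ the letter $f_0(x)$ has color $i$ and the rest of $T_x$ has color $1$. Also demand that every Cantor set in $\C$ receives every color. Let $\chi$ meet these demands. Then $A$ is totally imperfect and $|V|=\cc$.

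Let $(K_v)_v$ be given. Each $\ell(K_v)$ is countable, so we can choose $s_v\in\C^\omega$ enumerating $\{v\}\cup\ell(K_v)$, with $s_v(0)=v$. The triples $(v,K_v,s_v)$ lie in the coanalytic set
\[\{(z,K,s)\in\C\times\K(\C^+)\times\C^\omega: s(0)=z\text{ and }\ell(K)\subseteq\{s(n):n\in\omega\}\}.\]
Every coanalytic set is a union of $\aleph_1$ Borel sets \cite[25.16]{Ke}. As $|V|>\aleph_1$, this one has a Borel subset $X$ containing an uncountable set $S$ of our triples. Refine the topology of $X$ to a Polish one \cite[13.1]{Ke}, and apply Lemma~\ref{l:spread} to the maps $f_n(z,K,s)=s(n)$. This gives a countable $E\subseteq A$.

Consider the points $(z,K,s)$ in the closure of $S$ such that $z\notin E$ and $K$ misses the countable set $E^+\setminus\bigcup_vK_v$. They form a $G_\delta$ set containing all but countably many points of $S$. So it contains a Cantor set on which the $f_n$ and $E$ form a spread. The demand for this spread and the color $i$ gives a point satisfying (a), (b) and (c).

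\medskip
\noindent\textbf{Case $\cc=\aleph_1$:} Fix a countable dense $Q\subseteq\C$. Call a non-empty closed set $X\subseteq\C\times\K(\C^+)$ \emph{admissible} if
\begin{itemize}
\item the points $(z,K)\in X$ with $\ell(K)\cap Q=\emptyset$ are dense in $X$, and
\item $\{(z,K)\in X:z\in F\}$ is nowhere dense in $X$ whenever $F$ is nowhere dense in $\C$.
\end{itemize}
For a letter $t$ and a word $w$ define closed sets
\[X(t)=\{(z,K)\in X:t\in\ell(K)\},\qquad X\langle w\rangle=\{(z,K)\in X:w\in K\}.\]
List as $(X_\alpha,i_\alpha)$, for $\alpha<\omega_1$, all pairs of an admissible set and a color, and as $F_\alpha$ all closed nowhere dense subsets of $\C$.

Start by giving $Q$ the color $0$. At stage $\alpha$ the colored letters will form a meager set, and the set $L_\alpha$ of those with a color other than $1$ will be countable. Choose $(z,K)\in X_\alpha$ so that $z$ is uncolored, $\ell(K)\cap Q=\emptyset$, and $(z,K)$ is not on the boundary in $X_\alpha$ of any $X_\alpha(t)$ with $t\in L_\alpha$, or of any $X_\alpha\langle w\rangle$ with $w\in L_\alpha^+$. Each of these countably many conditions holds on a comeager subset of $X_\alpha$. Give $z$ the color $i_\alpha$, and give the remaining uncolored letters of the nowhere dense set $\ell(K)\cup F_\alpha$ the color $1$.

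In the end every letter is colored, and each nowhere dense set has only countably many letters outside $V$. Since every comeager set contains a nowhere dense Cantor set, $V$ is not meager.

Let $(K_v)_v$ be given. From $\{(v,K_v):v\in V\}$ remove all relatively open sets whose projection to $\C$ is meager. The removed part has meager projection. So the remainder, $\Gamma$, is non-empty, and its non-empty relatively open subsets have non-meager projection. Hence the closure $X$ of $\Gamma$ is admissible. Put
\[E=\{t\notin V:X(t)\text{ has non-empty interior in }X\}.\]
If $\{(v_n,K_{v_n})\}_n$ is dense in $\Gamma$, then $E\subseteq\bigcup_n\ell(K_{v_n})\setminus V$. Each $\ell(K_{v_n})$ is a nowhere dense subset of $A$, so $E$ is a countable subset of $A$.

Given $i$, let $(z,K)$ be the point chosen at a stage $\alpha$ with $(X_\alpha,i_\alpha)=(X,i)$. Then (a) holds. A letter $t$ of $\ell(K)$ outside $V\cup\{z\}$ is in $L_\alpha$. So $(z,K)$ is interior to $X(t)$, and $t\in E$. This gives (b). Likewise, a word $w\in K\cap(E\setminus\{z\})^+$ is in $L_\alpha^+$. So $X\langle w\rangle$ has non-empty interior, and meets $\Gamma$. This gives (c).
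\end{proof}

Taking every $K_v$ to be empty shows that $\chi$ uses every color.

\subsection{Realization of Partial Orders}

\begin{thm}[Universality]\label{th:univ}
For a partial order $P$ the following are equivalent.

(1) $|P|\le2^\cc$, and each element of $P$ has at most $\cc$ predecessors.

(2) There are non-compact subspaces $M_p$ of the Cantor set, for $p\in P$, such that $M_q$ embeds as a closed set in $M_p$ if $q\le p$, while $\K(M_p)\not\tq\kc(M_q)$ if $q\not\le p$.

(3) $P$ order embeds in each of $\K(\M)$, $\kc(\M)$ and $\kk(\M)$.

(4) $P$ order embeds in at least one of them.
\end{thm}
\begin{proof}
Let $M$ be non-compact. Each of $\K(M)\tq\K(N)$, $\kc(M)\tq\kc(N)$ and $\kk(M)\tq\kk(N)$ implies $\K(M)\tq\kc(N)$, the last by Lemma~\ref{l:kkc}(4). So (2) implies (3), which implies (4). By Lemma~\ref{l:closed}(1), at most $\cc$ of the $2^\cc$ subspaces $N$ of $I^\omega$ satisfy $\K(M)\tq\kc(N)$. Every type is below that of a non-compact space, so (4) implies (1). It remains to derive (2) from (1).

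\medskip
\noindent\textbf{The automaton.} Take a new element $\top$. We choose maps $\delta_i:P\to P\cup\{\top\}$, for $0<i<\cc$, such that always $\delta_i(p)\le p$ or $\delta_i(p)=\top$, and:
\begin{itemize}
\item[(i)] $\delta_1$ is constantly $\top$;
\item[(ii)] if $q\le p$ then $\delta_i(p)=q$ for some $i$;
\item[(iii)] if $Q\subseteq P$ is countable and $q\in P\setminus Q$, then some $\delta_i$ sends all of $Q$ to $\top$ and fixes $q$.
\end{itemize}
For (ii), list the elements below each $p$ as $(p_\alpha)_{\alpha<\cc}$, with repetitions, and include the maps $p\mapsto p_\alpha$. For (iii) we use the standard density argument of \cite{EK}. Identify the set $P$ with a subset of $\{0,1\}^\cc$. For each of the $\cc$ countable partial functions $s$ from $\cc$ to $\{0,1\}$, include the map which fixes the elements extending $s$ and sends the others to $\top$. Given $Q$ and $q$, some countable restriction of $q$ is extended by no member of $Q$, so (iii) holds.

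Take $\chi$, $A$ and $V$ from Lemma~\ref{l:alphabet}. For $t\in A$ put $p\cdot t=\delta_{\chi(t)}(p)$ and $\top\cdot t=\top$. Extend this action to words, reading from left to right, and define
\[M_p=\{w\in A^+:p\cdot w=\top\}\subseteq\Omega.\]
By (i), $M_p$ contains every word over $A$ which has a letter in $V$. In particular it has arbitrarily long words, and is not compact.

\medskip
\noindent\textbf{Suppose $q\le p$.} By (ii) there is a letter $t$ with $p\cdot t=q$. The map $w\mapsto tw$ is a closed embedding of $\C^+$ in itself, and $w\in M_q$ if and only if $tw\in M_p$. So $M_q$ embeds as a closed set in $M_p$.

\medskip
\noindent\textbf{Suppose $q\not\le p$.} For a contradiction, let $\psi$ witness $\K(M_p)\tq\kc(M_q)$. As $V\subseteq M_q$, we may apply Lemma~\ref{l:alphabet} to $K_v=\psi(v)$, and obtain $E$. The set $Q=\{p\cdot u:u\in E^*\}\setminus\{\top\}$ is countable. Its members are $\le p$, so $q\notin Q$. Take $i$ as in (iii), and then $(z,K)$ as in the lemma. Then $z\in A$ and $q\cdot z=q$, so $z\notin M_q$.

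We check that $K\subseteq M_p$. Let $w\in K$. By (b), $w$ is a word over $A$. If it has a letter in $V$, it is in $M_p$. If not, but $z$ occurs in $w$, then $w$ begins with $uz$ for some $u\in E^*$. Now $p\cdot u\in Q\cup\{\top\}$, so $p\cdot uz=\top$, and again $w\in M_p$. In the remaining case $w\in(E\setminus\{z\})^+$, and by (c) it is in some $K_v\subseteq M_p$.

But $(z,K)$ is in the closure of the graph of $\psi$. So Lemma~\ref{l:closed}(1) gives $z\in M_q$, a contradiction.
\end{proof}

The same spaces serve for two older orders. Recall that $N\subseteq\C$ is \emph{Wadge below} $M\subseteq\C$ if $N=f^{-1}(M)$ for some continuous $f:\C\to\C$.

\begin{cor}
Condition (1) also characterizes the partial orders which embed in the subsets of $\C$ under the Wadge order, or under the order `is a continuous image of'.
\end{cor}
\begin{proof}
Both orders imply $\preceq$. This gives necessity, and handles $q\not\le p$. If $q\le p$, the map $w\mapsto tw$ extends continuously over $\Omega$ by sending $\Omega\setminus\C^+$ to $(t,\infty)$, and this is a Wadge reduction. Also, non-empty closed subsets of zero-dimensional spaces are retracts \cite[7.3]{Ke}, so $M_q$ is a continuous image of $M_p$.
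\end{proof}

\section{The First-Order Structure}\label{s:theory}

Throughout this section $\D$ is either $\kk(\M)$ or $\kc(\M)$. Its elements are called types, $[M]$ is the type of $M$, and $\le$ and $\vee$ are the order and join of $\D$. By Lemma~\ref{l:kkc}(4), $[N]\le[M]$ implies $N\preceq M$ whenever $M$ is not compact or $N$ is not $\sigma$-compact. Any $\cc$ types $[M_t]$, where $t\in\C$ and $M_t\subseteq I^\omega$, have the upper bound $[\bigcup_t\{t\}\times M_t]$.

\subsection{General Results}

We isolate a cofinal class of spaces on which the two choices of $\D$ behave alike. Call a non-empty subset $A$ of a Cantor set \emph{thin} if it is totally imperfect and the Cantor set has $\cc$ pairwise disjoint compact subsets $C$ with $A\times\omega\preceq A\cap C$. Then $A$ is not $\sigma$-compact, and $A\times\omega\preceq A$. The sum of two thin spaces is thin. A type is \emph{thin} if it is the type of a thin space.

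\begin{lem}\label{l:sat}
Let $\psi$ witness $A\preceq M$, where $A$ is totally imperfect, and let $F$ be closed in $A$. Suppose $|\psi^{-1}(U)|=\cc$ for every open $U$ meeting $\psi(F)$. Then $\kk(M)\tq\kc(F)\times\J$.
\end{lem}
\begin{proof}
Let $(\psi,\phi)$ be a morphism. For compact $K\subseteq M$ the set $\psi^{-1}(K)\subseteq\phi(K)$ is countable. In particular $\psi$ has countable fibers. So for $a\in F$ every neighborhood of $\psi(a)$ has $\cc$ points of $\psi(A)$, and we can choose pairwise disjoint sequences $S_{a,\alpha}\subseteq\psi(A)$, for $\alpha<\cc$, converging to $\psi(a)$.

If $S_{a,\alpha}\cap K$ is infinite, then $a$ is in the countable compact set $\phi(K)\cap F$. For each such $a$ there are only countably many such $\alpha$, because $K\cap\psi(A)$ is countable. So $(a,\alpha)\mapsto S_{a,\alpha}$ is a witness.
\end{proof}

\begin{lem}\label{l:thin} \

(1) If $Z\subseteq\C$ is totally imperfect and $|Z|=\cc$, then $Z^+\subseteq\Omega$ is thin.

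(2) If $A\subseteq\C$ is thin, $X\subseteq\C$ and $|X\mathbin{\triangle}A|<\cc$, then $A\preceq X$.

(3) If $A$ is thin and $A\preceq M$, then $\kk(M)\tq\kc(A)\times\J$, and $[N]\le[M]$ for every $N\preceq A$.

(4) Every type is below a thin type.
\end{lem}
\begin{proof}
For (1), $Z^+$ is totally imperfect. For $z\in Z$ it meets $\{z\}\times(\C^*\cup\{\infty\})$ in a copy of $Z^*$. If $s\ne t$ are in $Z$, then $\{s^ntw:n\in\omega,\ w\in Z^+\}$ is a closed copy of $Z^+\times\omega$ in $Z^*$.

For (2), one of the compact sets $C$ in the definition misses $X\mathbin{\triangle}A$, and then $A\preceq A\cap C=X\cap C\preceq X$.

For (3), let $\psi$ witness $A\preceq M$. Let $O$ be the union of the open subsets of $M$ whose preimage has size less than $\cc$. Countably many of them cover $O$, and $\cc$ has uncountable cofinality, so $|\psi^{-1}(O)|<\cc$. Choose $C$ missing $\psi^{-1}(O)$, and apply Lemma~\ref{l:sat} to $F=A\cap C$. As $A\preceq F$, we get $\kk(M)\tq\kc(A)\times\J$. If $N\preceq A$, then $N\preceq M$, and $\kk(M)\tq\kc(N)\times\J\tq\kk(N)$ by Lemma~\ref{l:kkc}(2).

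For (4), let $M\subseteq I^\omega$ be non-empty. Take a continuous surjection $f:\C\to I^\omega$, and a set $B\subseteq\C^2$ which meets every Cantor set but contains none. Then $Z=B\cap(f^{-1}(M)\times\C)$ is totally imperfect, has size $\cc$, and maps continuously onto $M$. Identifying $\C^2$ with $\C$, we have $M\preceq Z\preceq Z^+$. So $[M]\le[Z^+]$ by (1) and (3).
\end{proof}

\begin{lem}\label{l:sup}
A countable set of types, one of which is above a thin type, has a least upper bound.
\end{lem}
\begin{proof}
List the types as $[M_n]$. Let $M=\bigoplus_nM_n\cup\{\infty\}$, where the basic neighborhoods of $\infty$ are the sets $\bigoplus_{n\ge m}M_n\cup\{\infty\}$. Then $[M]$ is an upper bound. Let $[X]$ be another, with morphisms $(\psi_n,\phi_n)$. For compact $K\subseteq X$, the set $\{\infty\}\cup\bigcup_n\phi_n(K)$ is compact. So in the case of $\kc(\M)$ the union of the $\psi_n$, with any value at $\infty$, witnesses $[M]\le[X]$.

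In the case of $\kk(\M)$, send a sequence $S$ with limit in $M_n$ to $\psi_n(S\cap M_n)$. By Lemma~\ref{l:thin}(3), $\kk(X)\tq\J$. So the sequences with limit $\infty$ can be mapped into $CS(X)$ in such a way that bounded sets have countable preimages. These preimages are bounded by Lemma~\ref{l:kkc}(1). The two parts together form a witness.
\end{proof}

Next we find many thin types which are independent over a given type.

\begin{lem}\label{l:indep}
For every type $w$ there are thin types $e_i$, for $i<\cc$, such that:

(1) for each countable $\Lambda\subseteq\cc$, some type is above $w$ and all $e_j$ with $j\in\Lambda$, but is above no $e_i$ with $i\notin\Lambda$;

(2) if $a\le w$ is thin, $x$ is any type and $a\le x\vee e_i$, then $a\le x$.
\end{lem}
\begin{proof}
We may assume $w=[B]$ with $B$ not compact. By Lemma~\ref{l:demand}, partition $\C$ into sets $Z_i$, for $i<\cc$, so that for each $i$:
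\begin{itemize}
\item[(Z1)] $Z_i$ meets every Cantor set in $\C$, and every $X\subseteq\C$ of size $\cc$ with $X\preceq B$;
\item[(Z2)] for every spread and every totally imperfect $Y\subseteq\C$ with $Y\preceq B$, there is an $x$ with $f_0(x)\notin Y$ and $T_x\subseteq Z_i$.
\end{itemize}
Each instance of (Z2) is a demand, since $f_0(x)\notin Y$ for $\cc$ many $x$. By (Z1) and Lemma~\ref{l:thin}(1), $e_i=[Z_i^+]$ is thin. We first show that, for $Y$ as in (Z2),
\begin{equation}\tag{$*$}
\text{every uncountable $T\subseteq\C$ with $T\preceq Z_i^+$ meets $Z_i\setminus Y$.}
\end{equation}
Write $T=R^-[Z_i^+]$ with $R\subseteq\C\times\Omega$ closed. For some $n$, the compact set $R\cap(\C\times\C^n)$ contains uncountably many tuples $(z,t_1,\ldots,t_n)$ with distinct first entries and all $t_k\in Z_i$. Apply Lemma~\ref{l:spread} to these and the coordinate maps, obtaining $E$. The $G_\delta$ set of tuples with $z\notin E$ and no $t_k$ in $E\setminus Z_i$ then contains a Cantor set which gives a spread. By (Z2), one of its tuples has $z\in Z_i\setminus Y$ and all $t_k\in Z_i$. This $z$ is in $T$, proving ($*$).

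For (1), take the type of $B\oplus\bigoplus_{j\in\Lambda}Z_j^+$. Suppose it is above $e_i$, where $i\notin\Lambda$. Then $Z_i=X\cup\bigcup_{j\in\Lambda}X_j$, with $X\preceq B$ and $X_j\preceq Z_j^+$. By (Z1), $|X|<\cc$. Each $X_j$ misses $Z_j$, so is countable by ($*$) with $Y=\emptyset$. This contradicts $|Z_i|=\cc$.

For (2), let $a=[A]$ with $A\subseteq\C$ thin, and let $x=[M]$. Then $A=X\cup T$, with $X\preceq M$ and $T\preceq Z_i^+$. By ($*$) with $Y=A$, the set $T$ is countable. So $A\preceq X\preceq M$ and $a\le x$, by Lemma~\ref{l:thin}(2) and (3).
\end{proof}

\subsection{Defining Sets of Types}

Consider the following formula in the language of partial orders:
\[\theta(x;g,h,d):\qquad\exists y\,(y\le h\text{ and }y\le x\vee g\text{ and }y\not\le d).\]

\begin{thm}[Coding]\label{th:coding}
Let $\mathcal A$ be a set of at most $\cc$ thin types, and let $b$ be a type. There are types $g,h,d$ such that, for all $x\le b$,
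\[\theta(x;g,h,d)\iff x\ge a\text{ for some }a\in\mathcal A.\]
\end{thm}
\begin{proof}
If $\mathcal A$ is empty, take $h=d$. Otherwise write $\mathcal A=\{[A_t]:t\in\C\}$, with each $A_t\subseteq\C$ thin. We may assume $b=[B]$ with $B$ not compact.

Fix embeddings $j_n:\C\to\C$ with pairwise disjoint ranges, such that every non-empty open set contains one of the ranges. Put $\tilde A_t=\bigcup_nj_n(A_t)$. This set is totally imperfect. It is a continuous image of $A_t\times\omega$, so $\tilde A_t\preceq A_t$.

Let $\X=\C^2\oplus\C$. We choose $G\subseteq\X$ so that, writing $G_t=\{z:(t,z)\in G\}$ and $H_t=\tilde A_t\cup G_t$, the following hold for all $t$ and $n$.
\begin{itemize}
\item[(G1)] Both $G$ and its complement meet every Cantor set in $\X$.
\item[(G2)] If $C\subseteq\C$ is a Cantor set and $f:C\to\X\setminus(\{t\}\times C)$ is continuous and one-to-one, then $f(z)\in G$ for some $z\in C\setminus H_t$.
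\item[(G3)] If $X_0\subseteq j_n(\C)$, $X_0\preceq B$, and $X_0\mathbin{\triangle}j_n(A_t)$ has size $\cc$, then $X_0\mathbin{\triangle}j_n(A_t)$ has uncountably many points outside $G_t$.
\end{itemize}
Lemma~\ref{l:demand}, with two colors, provides $G$. For (G2), demand that $(t,z)\notin G$ and $f(z)\in G$ for one of the $\cc$ points $z$ of $C\setminus\tilde A_t$. For (G3), use one demand for each countable set to be avoided.

By (G1), $H_t$ is dense and not meager. By (G2), with $f$ the inclusion into the second summand of $\X$, it is totally imperfect. Put
\[H=G\cup\bigcup_t(\{t\}\times H_t),\]
and let $W\subseteq\C$ be the set of points of the second summand which are not in $G$.

Call $Y\subseteq I^\omega$ \emph{weak} if $Y\preceq H$, but $H_t\cap U\not\preceq Y$ for every $t$ and every non-empty clopen $U\subseteq\C$. The empty set is weak, there are at most $\cc$ weak sets, and $|W|=\cc$. So we can list the weak sets as $Y_s$, for $s\in W$. Put
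\[D=\big((\C\setminus W)\times I^\omega\big)\cup\bigcup_{s\in W}(\{s\}\times Y_s).\]
The spaces $G$, $H$ and $D$ are dense proper subsets of compact spaces, so are not compact. We will show that $g=[G]$, $h=[H]$ and $d=[D]$ are as required.

\medskip
\noindent\textbf{Claim 1.} \emph{Let $R\subseteq\C\times\X$ be closed, with $R^-[G]\subseteq H_t$. There is a countable $E\subseteq\bigcup_{z\notin H_t}R(z)$ such that $R(z)\subseteq E\cup\{(t,z)\}$ for all but countably many $z$.}

Suppose first that no countable $E\subseteq\X$ has the last property. Recursively choose points $(z_\alpha,x_\alpha)$, for $\alpha<\omega_1$, in the Polish space $\{(z,x)\in R:x\ne(t,z)\}$, with the $z_\alpha$ distinct and the $x_\alpha$ distinct. Apply Lemma~\ref{l:spread} to the maps $(z,x)\mapsto(t,z)$ and $(z,x)\mapsto x$, using the $G_\delta$ set on which both avoid the resulting countable set. We get a Cantor set in $R$ on which the two-element sets $\{(t,z),x\}$ are pairwise disjoint. It is the graph of a function as in (G2). So $R(z)$ meets $G$ for some $z\notin H_t$, a contradiction.

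Thus some countable $E$ works. Delete from it each $x$ for which the closed set $\{z:x\in R(z)\}$ is countable. This affects only countably many $z$. For each remaining $x$, that set contains a Cantor set, and hence a point outside $H_t$. This proves Claim 1.

\medskip
\noindent\textbf{Claim 2.} \emph{$H_t\not\preceq D$ for every $t$.}

Suppose $H_t=R^-[D]$, with $R\subseteq\C\times(\C\times I^\omega)$ closed. Let $R_*(z)$ be the projection of $R(z)$ to $\C$, placed in the second summand of $\X$. Then $R_*$ is closed and $R_*^-[G]\subseteq H_t$. By Claim 1 there is a countable $E\subseteq W$ with $R_*(z)\subseteq E$ for all but countably many $z$. For $s\in E$ let
\[N_s=\{z:R(z)\text{ meets }\{s\}\times Y_s\}.\]
Then $N_s\preceq Y_s$ and $N_s\subseteq H_t$, and the $N_s$ cover all but countably many points of $H_t$.

Write $Y_s=F_s^-[H]$, with $F_s\subseteq I^\omega\times\X$ closed. The relation
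\[R_s=\{(z,x):(s,y)\in R(z)\text{ and }x\in F_s(y)\text{ for some }y\}\]
is closed, and $R_s^-[G]\subseteq R_s^-[H]=N_s\subseteq H_t$. So Claim 1 applies to $R_s$, and the countable set it provides misses $H$. Hence all but countably many points of $N_s$ lie in the closed set $C_s=\{z:(t,z)\in R_s(z)\}$.

Since $H_t$ is not meager, some $C_s$ contains a non-empty clopen set $U$. If $z\in H_t\cap U$ then $(t,z)\in R_s(z)\cap H$, so $z\in N_s$. Therefore $H_t\cap U=N_s\cap U\preceq Y_s$. But $Y_s$ is weak. This proves Claim 2.

\medskip
\noindent\textbf{Claim 3.} \emph{If $X\preceq B$, $U$ is non-empty and clopen, and $H_t\cap U\preceq X\oplus G$, then $A_t\preceq X$.}

Pick $n$ with $j_n(\C)\subseteq U$. Then $H_t\cap j_n(\C)\preceq X\oplus G$, so
\[j_n(A_t)\cup(G_t\cap j_n(\C))=H_t\cap j_n(\C)=X_0\cup R^-[G]\]
for some $X_0\preceq X$ and closed $R\subseteq\C\times\X$. Claim 1 applies to $R$, and the countable set it provides misses $G$. So all but countably many points of $R^-[G]$ lie in $G_t$. By the displayed equation, the same is true of $X_0\mathbin{\triangle}j_n(A_t)$. By (G3) this set has size less than $\cc$, and Lemma~\ref{l:thin}(2) gives $A_t\preceq X_0\preceq X$. This proves Claim 3.

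\medskip
Now take $x=[X]\le b$, so that $X\preceq B$. Suppose $y=[Y]$ witnesses $\theta(x;g,h,d)$, where $Y\subseteq I^\omega$. Then $Y\preceq H$ and $Y\preceq X\oplus G$. Every weak set embeds as a closed set in $D$, so $Y$ is not weak. Hence some $H_t\cap U\preceq Y\preceq X\oplus G$. By Claim 3 and Lemma~\ref{l:thin}(3), $[A_t]\le x$.

Conversely, suppose $[A_t]\le x$, and let $y=[H_t]$. Then $y\le h$, and $y\not\le d$ by Claim 2. Also $H_t\preceq A_t\oplus G\preceq X\oplus G$, which gives $y\le x\vee g$ when $\D=\kc(\M)$. For $\kk(\M)$, Lemma~\ref{l:thin}(3) gives $\kk(X)\tq\kc(A_t)\times\J$. Lemma~\ref{l:sat}, applied to the identity map of $G$, gives $\kk(G)\tq\kc(G)\times\J$. Combining the two witnesses,
\[\kk(X\oplus G)\tq\kc(A_t\oplus G)\times\J\tq\kc(H_t)\times\J\tq\kk(H_t).\]
So in both cases $y$ witnesses $\theta(x;g,h,d)$.
\end{proof}

For a quadruple of types $p=(b,g,h,d)$, let $\Min(p)$ be the set of minimal elements of $\{x\le b:\theta(x;g,h,d)\}$. By Theorem~\ref{th:coding}, \emph{every antichain of at most $\cc$ thin types equals $\Min(p)$ for some $p$}.

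Quadruples $p_0,\ldots,p_n$ define an $n$-ary relation by the formula
\begin{equation}\tag{$\dagger$}
\exists v\in\Min(p_0)\ \big(v\vee x_k\in\Min(p_k)\text{ for }k=1,\ldots,n\big).
\end{equation}
Take types $e_i$ as in Lemma~\ref{l:indep}, and split them into two sets of size $\cc$. Then every $n$-ary relation $\rho$ on the first set is the restriction of one defined by ($\dagger$). To see this, give each tuple $\tau\in\rho$ its own type $v_\tau$ from the second set. Since $e_k\le e_i\vee e_j$ only when $k\in\{i,j\}$, the sets $\{v_\tau:\tau\in\rho\}$ and $\{v_\tau\vee\tau_k:\tau\in\rho\}$ are antichains of thin types. Take these as $\Min(p_0)$ and $\Min(p_k)$.

\subsection{The Theories of $\kk(\M)$ and $\kc(\M)$}

True third-order arithmetic is the theory of $(\omega,\mathcal P(\omega),\mathcal P(\mathcal P(\omega)),+,\times,<,\in)$. We have just seen how to interpret this structure in $\D$ with parameters, and we must now eliminate them. Some care is needed, because Theorem~\ref{th:coding} applies only to thin types, and we do not have a first-order definition of thinness.

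A \emph{code} $\pi$ is a tuple of parameters defining sets $\sN$ and $\sR$, each of the form $\Min(p)$, together with relations $+$, $\times$, $<$ on $\sN$ and a membership relation between $\sN$ and $\sR$, each by ($\dagger$). Given a type $u$, the code is \emph{$u$-correct} if:
\begin{itemize}
\item[(C1)] $\sN$ is the non-negative part of a discretely ordered ring, distinct members of $\sR$ have distinct sets of elements, and each non-empty member of $\sR$ has a least element in the order of the code;
\item[(C2)] for each $m\in\sN$, some type is above $u$ and all other members of $\sN$, but is not above $m$ (in $\D$);
\item[(C3)] for each type $v$, the members of $\sN$ below $v$ (in $\D$) are exactly the elements of some member of $\sR$.
\end{itemize}
These conditions are first-order in $\pi$ and $u$. A code is \emph{standard} if its structure is isomorphic to $(\omega,\mathcal P(\omega),+,\times,<,\in)$.

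\begin{lem}\label{l:standard}
If $u$ is above a thin type, every $u$-correct code is standard.
\end{lem}
\begin{proof}
Let $S\subseteq\sN$ be countable. By Lemma~\ref{l:sup}, $S\cup\{u\}$ has a least upper bound $v$. By (C2), the members of $\sN$ below $v$ are just those of $S$. So, by (C3), every countable subset of $\sN$ is represented in $\sR$. By (C1), $\sN$ is then well-ordered, hence isomorphic to $\omega$, and $\sR$ represents each of its subsets exactly once.
\end{proof}

In a code, a quadruple $p$ is a \emph{name} for the set $\sR\cap\Min(p)$. The name is \emph{below} a type $w$ if its four entries are. A standard code is \emph{full} if every subset of $\sR$ has a name. Given $w\ge u$, take the types $e_i$ of Lemma~\ref{l:indep}. By the previous subsection there is a full code whose sets $\sN$ and $\sR$ consist of $e_i$'s, with $e_k$ representing the integer $k$. By Lemma~\ref{l:indep}(1) this code is $u$-correct.

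Viewing reals as binary sequences, the $m$th \emph{column} of a set $\Ss$ of reals is $(\Ss)_m=\{r:1^m0r\in\Ss\}$. Call a code \emph{rich} if:
\begin{itemize}
\item[(R1)] for every type $w$, some named set has no name below $w$;
\item[(R2)] for all named sets $\Ss,\mathcal T$ and all $m\in\sN$, some named set has $m$th column $\mathcal T$, and has the same earlier columns as $\Ss$.
\end{itemize}
Richness is first-order. Full codes are rich, since there are $2^\cc$ sets of reals and at most $\cc$ types below $w$. We show next that a rich code can be definably compared with a full one.

Let $\pi$ and $\pi'$ be codes, the second with sorts $\sN'$ and $\sR'$, and let $w,g,h,d$ be types. For $\Ss\subseteq\sR$ and $k\in\sN'$, write $\Ss\lhd k$ if
\[\text{for every $x\le w$ satisfying $\theta(x\vee k;g,h,d)$, the set $\Ss$ has a name below $x$.}\]
Say that $m\in\sN$ \emph{matches} $k\in\sN'$ if, for some set $\Ss$ named in $\pi$, the rule
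\[i\mapsto\text{the first $j\in\sN'$ with }(\Ss)_i\lhd j\]
defines a bijection from the interval $[0,m]$ of $\sN$ onto the interval $[0,k]$ of $\sN'$. Call $(w,g,h,d)$ a \emph{link} from $\pi$ to $\pi'$ if every $m\in\sN$ matches some $k\in\sN'$.

All of this is first-order. If both codes are standard, matching elements represent the same integer, because the two intervals have the same finite size. So a link between standard codes defines the isomorphism of $\sN$ with $\sN'$, and hence that of $\sR$ with $\sR'$.

\begin{lem}\label{l:link}
For every rich standard code $\pi$ and every type $u$, there is a link from $\pi$ to a full $u$-correct code.
\end{lem}
\begin{proof}
By (R1) and Lemma~\ref{l:thin}(4), recursively choose named sets $\Ss_i$ and thin types $a_i$, for $i\in\omega$, so that $\Ss_i$ has a name below $a_i$, but none below $a_j$ for any $j<i$. Let $w$ be above $u$ and all the $a_i$. Take the types $e_i$ for $w$, and the full $u$-correct code $\pi'$ built on them as above.

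Apply Theorem~\ref{th:coding} to the thin types $a_j\vee e_j$, for $j\in\omega$, and a type $b$ above $w$ and these $e_j$. This gives $g,h,d$. For $x\le w$ and $k\in\omega$,
\[\theta(x\vee e_k;g,h,d)\iff a_j\vee e_j\le x\vee e_k\text{ for some }j\iff a_k\le x.\]
In the second equivalence, Lemma~\ref{l:indep}(1) forces $j=k$, and then Lemma~\ref{l:indep}(2) applies.

Thus $\Ss\lhd e_k$ if and only if $\Ss$ has a name below $a_k$. So the first $j\in\sN'$ with $\Ss_i\lhd j$ is $e_i$. By (R2), for each $m$ some named set has initial columns $\Ss_0,\ldots,\Ss_m$. Hence the member of $\sN$ representing $m$ matches $e_m$.
\end{proof}

\begin{thm}[Third-Order Arithmetic]\label{th:theory}
The first-order theories of $(\kk(\M),\le_T)$ and of $(\kc(\M),\le_T)$ are each recursively isomorphic to true third-order arithmetic.
\end{thm}
\begin{proof}
Given a sentence $\sigma$ of third-order arithmetic, let $\sigma'(u)$ say that there is a rich $u$-correct code $\pi$ in which $\sigma$ holds, read as follows. Number variables range over $\sN$, and real variables over $\sR$. Third-order variables range over those subsets of $\sR$ which correspond, under some link from $\pi$ to some $u$-correct code $\pi'$, to a set named in $\pi'$. Each such subset is given by a tuple of types of fixed length, so $\sigma'(u)$ is a first-order formula.

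Suppose $u$ is above a thin type. Rich $u$-correct codes exist, since full ones do. All the codes involved are standard, by Lemma~\ref{l:standard}. Whichever $\pi$ is chosen, the third-order variables range over all subsets of $\sR$, by Lemma~\ref{l:link}. So $\sigma'(u)$ holds in $\D$ if and only if $\sigma$ is true. As $\D$ is directed, it follows that
\[\sigma\text{ is true}\iff\D\models\exists u_0\,\forall u\ge u_0\ \sigma'(u).\]

In the other direction, points, compact subsets and convergent sequences of $I^\omega$ are coded by reals. So subspaces of $I^\omega$, and morphisms between their relations, are coded by sets of reals. This interprets $\D$ in third-order arithmetic.

Both translations are recursive, and padding makes them one-to-one. By Myhill's isomorphism theorem, two sets of integers which are one-one reducible to each other are recursively isomorphic.
\end{proof}

The translation is the same for both choices of $\D$, and its correctness was proved in ZFC. Since the Continuum Hypothesis is a sentence of third-order arithmetic, we obtain the following.

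\begin{cor}
The theories of $\kk(\M)$ and $\kc(\M)$ are undecidable. There is a sentence in the language of partial orders which, provably in ZFC, holds in each of them if and only if $\cc=\aleph_1$.
\end{cor}

Theorem~\ref{th:univ} covers $\K(\M)$, but Theorem~\ref{th:theory} does not. The proof of the Coding Theorem splits a space below $X\oplus G$ into a part below $X$ and a part below $G$. That step is not available for $\K(X\oplus G)$, which is the product $\K(X)\times\K(G)$.

\begin{qu}
Is the first-order theory of $\K(\M)$ also recursively isomorphic to true third-order arithmetic?
\end{qu}

\end{document}
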